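\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
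\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\topo}{\mathrm{top}}

\title[Differential cocycles and trace class operators]{Differential cocycles and the Hodge conjecture with trace class coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth complex projective variety $X$, we show that algebraic $K$-theory with coefficients in the trace class operators maps onto the $K$-theoretic holomorphic differential cocycles of $X$, in every degree. In particular, a topological $K$-class is the index of an algebraic class with trace class coefficients if and only if its Chern character is a Hodge class. With finite rank operators in place of trace class operators, the rational form of this statement is the Hodge conjecture. The main ingredient is an automatic continuity theorem: for algebras of smooth matrices, Hochschild and cyclic homology computed algebraically over $\QQ$ agree with the continuous theories over $\CC$.
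\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{s:intro}

A differential cocycle, in the sense of Hopkins and Singer \cite{HS}, is an integral cocycle together with a representative of its class by a differential form, taken from a step of a filtration called the \emph{height}. In low degrees these cocycles have geometric models. Lerman and Malkin \cite{LM} identified those of degree $2$ with circle bundles. Krepski and Watts \cite{KW} identified those of degree $3$ with Dixmier-Douady bundles and bundle gerbes, and here matrix algebras must be enlarged to algebras of operators in order to reach every class. It is natural to ask for models in all degrees and heights.

On a smooth complex projective variety $X$ the relevant filtration is the Hodge filtration, and the question becomes a central one. The characteristic classes of holomorphic differential cocycles of degree $2s$ and height $s$ are the integral Hodge classes, and the cocycles with trivial class make up an intermediate Jacobian. Representing the classes rationally by algebraic vector bundles is the Hodge conjecture. The integral version is false \cite{Kol}, and algebraic cycles do not in general fill out the intermediate Jacobians. This paper shows that all of these difficulties disappear when finite rank operators are enlarged to trace class operators, while the Hodge condition survives intact.

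To be precise, let $\calB$ be the algebra of bounded operators on a separable infinite dimensional Hilbert space, and let $\calJ\subset\calB$ be a proper ideal. Write $K_n(X;\calJ)$ for the relative algebraic $K$-group of $\calO_X\otimes\calB$ with respect to $\calO_X\otimes\calJ$. The tensor products are algebraic, and no topology is used in the definition. The Fredholm index gives a homomorphism to topological $K$-theory,
\[
\ind\colon K_n(X;\calJ)\longrightarrow K^{-n}(X).
\]
For the ideal $\calF$ of finite rank operators, $K_n(X;\calF)$ is the usual group $K_n(X)$, and $\ind$ is the usual comparison map. For the Schatten ideals $\calL^p$ with $0<p\le1$, the trace refines $\ind$ to a regulator with values in the group $DK_n(X)$ of holomorphic differential $K$-cocycles (Definition \ref{d:DK}). Our main result, Theorem \ref{t:main}, states that
\[
\reg\colon K_n(X;\calL^p)\longrightarrow DK_n(X)
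\]
is surjective for every $X$ and every $n\in\ZZ$.

Three consequences should be singled out. First, the image of $K_0(X;\calL^1)$ in $K^0(X)$ consists exactly of the classes whose Chern character is a Hodge class (Corollary \ref{c:hodge}). Thus the Hodge conjecture holds with trace class coefficients, and it holds integrally in $K$-theory. Second, Jacobi inversion holds for all the intermediate Jacobians (Corollary \ref{c:jacobi}). Third, the characteristic class of any holomorphic differential cocycle, of any degree and height, is realized up to a multiple (Corollary \ref{c:heights}). We stress that the classical Hodge conjecture is not proved here: the classes we construct have no reason to come from $\calF$ (see Remark \ref{r:sharp}).

These results rest on a second theorem, which concerns the algebra $\calK(A)$ of rapidly decreasing matrices over a Fr\'echet algebra $A$. For $A=C^\infty(M)$ this is the algebra of sections of the trivial smooth Dixmier-Douady bundle. Algebraic $K$-theory is controlled by cyclic homology \emph{over $\QQ$}, whereas differential forms and periods appear in \emph{continuous} cyclic homology over $\CC$. These are very different, already for the algebra $\CC$. Theorem \ref{t:cont} states that they agree for $\calK(A)$, for a class of algebras $A$ that includes $\CC$ and $C^\infty(M)$ with $M$ closed. The proof is an Eilenberg swindle on the binary digits of complex numbers.

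The closest earlier work is on the $K$-theory of operator ideals. Suslin and Wodzicki \cite{SW} proved Karoubi's conjecture that algebraic and topological $K$-theory agree for stable $C^*$-algebras. Wodzicki \cite{Wod2}, and Corti\~nas and Thom \cite{CT}, showed that for smaller ideals the difference between the two is algebraic cyclic homology, and determined its first nonzero group. We know of no earlier computation in all degrees like Theorem \ref{t:cont}. The device of taking Hochschild complexes relative to finite-valued sequences is borrowed from Corti\~nas \cite{Cor2}. Regulators of the kind used here go back to Connes and Karoubi \cite{CK,Kar}, and trace class structure groups for holomorphic gerbe modules were considered by Mathai and Stevenson \cite{MS}. The idea that the Hodge conjecture should become accessible in an infinite dimensional setting is not ours. Clausen has proposed, in lectures, a `modified Hodge conjecture' for the $K$-theory of the nuclear modules of \cite{CS}, and Efimov \cite{Ef} has proved continuity theorems for the adic version of that theory. We use neither, and we do not compare those groups with ours. For a relaxation of Grothendieck's Brauer group problem in a similar spirit, see \cite{dJLS}.

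\medskip

The rest of this section fixes notation and lists the results that we quote. Section \ref{s:dc} defines differential $K$-cocycles and the regulator. Section \ref{s:dd} proves the continuity theorem. Section \ref{s:reg} proves surjectivity of the regulator and derives the corollaries.

\subsection{Sequences and Matrices}\label{ss:seq}

Algebras are over $\CC$, as are unadorned tensor products. We write $\hot$ for the completed projective tensor product, and $R^+=R\oplus\CC$ for the unitization of $R$.

For a Fr\'echet space $V$, let $\calS_D(V)$ be the space of functions $\ZZ^D\to V$ that decrease rapidly in each continuous seminorm. Let $\calT_D(V)$ be the space of those that grow at most polynomially in each continuous seminorm. Call $V$ \textbf{admissible} if it is isomorphic to a complemented subspace of $\calS_1(\CC)$. Finite dimensional spaces are admissible. So is $C^\infty(M)$ for a closed manifold $M$, by expansion in eigenfunctions of a Laplacian. Finite sums and completed tensor products of admissible spaces are admissible.

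For a Fr\'echet algebra $A$, let $\calK_D(A)=\calS_{2D}(A)$ be the algebra of rapidly decreasing matrices indexed by $\ZZ^D$. Put $\calK(A)=\calK_1(A)$ and $\calK=\calK(\CC)$. Then $\calK\subset\calL^p$ for all $p>0$. The \textbf{corner embedding} $A\to\calK_D(A)$ places $A$ in the $(0,0)$ entry.

\subsection{$K$-Theory and Cyclic Homology}\label{ss:facts}

For an algebra $R$ and a bimodule $M$, let $C_j(R;M)=M\otimes_\QQ R^{\otimes_\QQ j}$ be the Hochschild complex \emph{over $\QQ$}, with homology $H_*(R;M)$. Put $C(R)=C(R;R)$, and for an ideal $I$ let $C(R:I)$ be the kernel of $C(R)\to C(R/I)$. The \textbf{cyclic theories} $HH$, $HC$, $HN$, $HP$ are Hochschild, cyclic, negative cyclic and periodic cyclic homology over $\QQ$. They are linked by the exact sequence
\begin{equation}\label{e:sbi}
HC_{n-1}\longrightarrow HN_n\longrightarrow HP_n\longrightarrow HC_{n-2},
\end{equation}
and a map of cyclic modules that is an isomorphism on $HH$ is an isomorphism on all four. Let $K$ denote nonconnective algebraic $K$-theory and $KH$ homotopy $K$-theory. We regard each of these six theories $E$ as a functor to spectra. We write $E(R:I)$ for the fibre of $E(R)\to E(R/I)$, and $E(I)=E(I^+:I)$ for a nonunital algebra.

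We use the following facts; general references are \cite{Lod,Cor1}.

\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item There is a natural multiplicative Chern character $\ch\colon K\to HN$, and the composite $K\to HP$ factors naturally through $KH$ \cite{BGT,Cor1}.

\item If $I$ is nilpotent, then $\ch\colon K(R:I)\to HN(R:I)$ is an equivalence, while $HP(R:I)$ and $KH(R:I)$ vanish \cite{Go1,Go2,CW,We1}.

\item The theories $KH$ and $HP$ satisfy excision \cite{We1,CQ}. The boundary maps are compatible with $\ch$ and with products.

\item Suppose that each finite subset of $I$ lies in $dI$ for some $d\in I$ whose left multiplication is injective on $I$. Then $I$ is $H$-unital. For every unital $R$ containing an $H$-unital ideal $I$, the inclusions $C(I;I)\to C(R;I)\to C(R:I)$ are quasi-isomorphisms \cite{Wod1,GG}.

\item If $\calP\subset R$ is a unital subring that is a directed union of separable $\QQ$-algebras, then $C(R;M)$ is quasi-isomorphic to its quotient $C^\calP(R;M)$, in which the tensor products are taken cyclically over $\calP$. If $v,v^*\in R$ satisfy $v^*v=1$, then $x\mapsto vxv^*$ induces the identity on $E_*(R)$, and on $H_*(R;I)$ for each ideal $I$ \cite{Lod,Cor1}.

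\item For unital $P$, the ring $P\otimes\calB$ is an infinite sum ring, so $E(P\otimes\calB)$ vanishes. For $q\ge1$, the group $K_0(\calL^q)$ is infinite cyclic, generated by a rank one projection $e$, and $K_{-1}(\calL^q)=0$ \cite{Cor1,CT}.

\item For a closed manifold $M$, the comparison map from $KH_n(C^\infty(M)\hot\calL^1)$ to topological $K$-theory $K^{-n}(M)$ is an isomorphism for all $n$ \cite[Section 6]{CT}.
\end{enumerate}

By (F5), nothing below depends on how we identify separable Hilbert spaces with one another, or $\calB$ with a corner of a larger copy of itself. We make such identifications freely.

\subsection{Coefficients on a Variety}\label{ss:coeff}

Throughout, $X$ is a smooth complex projective variety. For unital $R$, let $E(X\otimes R)$ denote $E$ applied to perfect complexes of $\calO_X\otimes R$-modules. By Zariski descent \cite{TT,Kel}, it is the finite homotopy limit of the spectra $E(\calO(U)\otimes R)$, where $U$ runs over the intersections of a finite affine cover of $X$. The reader may take this as the definition. Nonunital algebras are treated as above. For an ideal $\calJ\subset\calB$, set
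\[
E(X;\calJ)=E(X\otimes\calB:X\otimes\calJ).
\]
By (F6), the boundary map $\partial\colon E_{n+1}(X\otimes\calB/\calJ)\to E_n(X;\calJ)$ is an isomorphism.

A superscript $c$ will indicate complex linear, continuous cyclic theories. For a Fr\'echet algebra $A$ and bimodule $M$, let $C^c_j(A;M)=M\hot A^{\hot j}$, with homology $H^c_*(A;M)$. For unital $A$, we obtain theories $E^c(A)$ from $C^c(A)=C^c(A;A)$. We obtain theories $E^c(X,A)$ by descent from the cyclic modules $\calO(U)^{\otimes(j+1)}\otimes C^c_j(A)$, and we put $E^c(X)=E^c(X,\CC)$. By \cite{We2,Con} and the K\"unneth formula,
\begin{equation}\label{e:derham}
\begin{gathered}
HP^c_n(X)=\prod_s H^{2s-n}(X;\CC),\qquad HN^c_n(X)=\prod_s F^sH^{2s-n}(X;\CC),\\
HP^c_n(X,C^\infty(Y))=\prod_sH^{2s-n}(X\times Y;\CC),
\end{gathered}
\end{equation}
where $F$ is the Hodge filtration and $Y$ is a closed manifold. We divide the $s$-th factor by $(2\pi i)^s$. With this normalization, the continuous Chern character $\ch^c$ of an algebraic or smooth vector bundle, or of a smooth invertible matrix, is its classical Chern character.

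\section{Differential Cocycles}\label{s:dc}

We first recall holomorphic differential cocycles in ordinary cohomology. We then define their $K$-theoretic counterpart, in a form to which operator ideals map directly.

\subsection{Cocycles of Height $s$}

Let $F^s\Omega^k(X)$ be the space of smooth complex $k$-forms whose components have holomorphic degree at least $s$. The holomorphic version of the complex of \cite{HS,KW} is
\[
\DC^k_s(X)=C^k(X;\ZZ)\times C^{k-1}(X;\CC)\times F^s\Omega^k(X),\qquad
d(c,h,\omega)=(dc,\,\omega-c-dh,\,d\omega).
\]
Its cohomology is Deligne cohomology. The \textbf{characteristic class} of a cocycle is $[c]\in H^k(X;\ZZ)$. An integral class is the characteristic class of a cocycle of height $s$ exactly when its complexification lies in $F^sH^k(X;\CC)$. For example, cocycles of height $1$ and degree $2$ (resp.\ $3$) classify holomorphic line bundles (resp.\ holomorphic gerbes).

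The complex $\DC_s^*$ is a homotopy fibre product of integral cochains and $F^s\Omega^*$ over complex cochains. By \eqref{e:derham}, the map $HN^c(X)\to HP^c(X)$ records the second leg of this product for all heights at once. It remains to replace integral cochains by $K$-theory.

\subsection{Differential $K$-Cocycles}

Choose an affine variety $\widetilde X$ that is a torsor for a vector bundle over $X$ \cite{Jou}, and a smooth section of $\widetilde X\to X$. Pulling back to $\widetilde X$ and using the homomorphism $\calO(\widetilde X)\to C^\infty(X)$ gives natural maps
\begin{equation}\label{e:smooth}
E(X\otimes R)\longrightarrow E(C^\infty(X)\otimes R).
\end{equation}
The corresponding map $HP^c(X)\to HP^c(C^\infty(X))$ is an equivalence, by the comparison of algebraic and smooth de Rham cohomology.

For $p\le1$, consider tensors in which at least one of the operators $b_i$ lies in $\calL^p$. On these, the formula
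\[
(f_0\otimes b_0)\otimes\cdots\otimes(f_j\otimes b_j)\longmapsto\tr(b_0\cdots b_j)\,f_0\otimes\cdots\otimes f_j
\]
defines a map of cyclic modules. It induces $\tr\colon E(X;\calL^p)\to E^c(X)$ for each cyclic theory $E$. The same formula extends by continuity to $C^\infty(X)\hot\calL^1$.

\begin{definition}[Differential $K$-cocycles]\label{d:DK}
Let $KU(X)=KH(C^\infty(X)\hot\calL^1)$, so that $\pi_nKU(X)=K^{-n}(X)$ by (F7). Let $\ch\colon KU(X)\to HP^c(X)$ be the composite
\[
KU(X)\longrightarrow HP(C^\infty(X)\hot\calL^1)\xrightarrow{\ \tr\ }HP^c(C^\infty(X))\simeq HP^c(X).
\]
The spectrum of \textbf{holomorphic differential $K$-cocycles} is the homotopy fibre product
\[
DK(X)=KU(X)\times_{HP^c(X)}HN^c(X),
\]
and $DK_n(X)$ is its $n$-th homotopy group.
\end{definition}

This is a model for Karoubi's multiplicative $K$-theory \cite{Kar}; see also \cite{HQ}. We check in Proposition \ref{p:index} that $\ch$ induces the classical Chern character, up to sign. Since $HN^c_*(X)$ injects into $HP^c_*(X)$, there is a short exact sequence
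\begin{equation}\label{e:ses}
0\to\frac{HP^c_{n+1}(X)}{HN^c_{n+1}(X)+\ch K^{-n-1}(X)}\to DK_n(X)\to\{\xi\in K^{-n}(X)\mid\ch\xi\in HN^c_n(X)\}\to0.
\end{equation}

Let $0<p\le1\le q<\infty$. By H\"older's inequality, $\calL^q/\calL^p$ is a nilpotent ideal of $\calB/\calL^p$. By (F2), the spectra $KH(X;\calL^q)$ and $HP(X;\calL^q)$ therefore do not depend on the exponent. Using (F3) and \eqref{e:smooth}, we obtain maps
\begin{align*}
\ind&\colon K(X;\calL^q)\to KH(X;\calL^q)\simeq KH(X\otimes\calL^1)\to KU(X),\\
\tr&\colon HN(X;\calL^q)\to HP(X;\calL^q)\simeq HP(X;\calL^1)\to HP^c(X).
\end{align*}
The comparison with topological $K$-theory commutes with boundary maps. Hence $\ind$ is the Fredholm index: it sends a class in $K_{n+1}(X\otimes\calB/\calL^q)$ to the topological $K$-theory of continuous functions from $X$ to the Calkin algebra, and then applies the boundary map to $K^{-n}(X)$.

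By naturality of $\ch$, these maps form a commutative diagram of spectra,
\begin{equation}\label{e:squares}
\begin{CD}
K(X;\calL^p)@>>>K(X;\calL^q)@>{\ind}>>KU(X)\\
@V{\ch}VV@V{\ch}VV@VV{\ch}V\\
HN(X;\calL^p)@>>>HN(X;\calL^q)@>{\tr}>>HP^c(X),
\end{CD}
\end{equation}
whose bottom row factors through $\tr\colon HN(X;\calL^p)\to HN^c(X)$.

\begin{definition}[Regulator]\label{d:reg}
For $0<p\le1$, the \textbf{regulator} $\reg\colon K(X;\calL^p)\to DK(X)$ is the map determined by the outer rectangle of \eqref{e:squares} and this factorization.
\end{definition}

\begin{remark}\label{r:squares}
The left square of \eqref{e:squares} is homotopy cartesian, by (F2) applied on each affine open set. By construction, the maps $\reg$, $\ind$ and $\tr$ form a morphism from this square to the cartesian square defining $DK(X)$. They therefore induce a morphism of Mayer-Vietoris sequences.
\end{remark}

\section{Smooth Dixmier-Douady Algebras}\label{s:dd}

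In this section we compute the algebraic cyclic homology of $\calK(A)$. In Section \ref{ss:lattice} we show that, after taking homology with respect to a large lattice, algebraic tensor products of sequence spaces turn into completed tensor products. In Section \ref{ss:cont} we apply this to each term of the Hochschild complex.

\subsection{Completed Tensor Products from Lattices}\label{ss:lattice}

Let $\Lambda_D$ be the ring of bounded functions $\ZZ^D\to\CC$. Let $\calP_D\subset\Lambda_D$ be the subring of functions that take finitely many values, all in $\QQ(i)$. It is a directed union of finite products of copies of $\QQ(i)$. Hence (F5) applies to it, and every $\calP_D$-module is flat. Put $\overline\Lambda_D=\Lambda_D/\calP_D$, a $\calP_D$-module. The group $\ZZ^D$ acts on all our function spaces by translation, and diagonally on their tensor products. We often drop the subscript $D$.

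\begin{lemma}\label{l:factor}
Let $V$ be a Fr\'echet space.
\begin{enumerate}
\item Each $x\in\calS(V)$ can be written as $dy$, with $y\in\calS(V)$ and with $d\in\calS(\CC)$ strictly positive.
\item The $\Lambda$-module $\calS(V)$ is flat.
\item Multiplication $\calS(\CC)\otimes_\Lambda\calT(V)\to\calS(V)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_r$, $r\ge1$, be seminorms defining the topology of $V$. Put
\[
d(n)=2^{-|n|}+\sum_rc_r\|x(n)\|_r^{1/2},\qquad c_r^{-1}=2^r\Big(1+\sup_n\,(1+|n|)^r\|x(n)\|_r^{1/2}\Big).
\]
Then $d$ decreases rapidly, and $\|x/d\|_r\le c_r^{-1}\|x\|_r^{1/2}$. This proves (1), and surjectivity in (3).

The ideal of $\Lambda$ generated by $\lambda_1,\dots,\lambda_r$ is generated by the single function $\lambda=\sum|\lambda_i|$. The annihilator of $\lambda$ is generated by the indicator function $\chi$ of its zero set, and $\lambda x=0$ implies $x=\chi x$ for any $V$-valued function $x$. This is the ideal criterion for flatness, so (2) holds. It also shows that every element of $\calS(\CC)\otimes_\Lambda\calT(V)$ has the form $\lambda\otimes x$. If $\lambda x=0$, then $\lambda\otimes x=\lambda\chi\otimes x=0$, which proves (3).
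\end{proof}

Write points of $\ZZ^{D+1}$ as $(n,k)$, with $n\in\ZZ^D$. Let $\tau$ be the last translation, $(\tau x)(n,k)=x(n,k-1)$. There are two ways to extend a function $x$ on $\ZZ^D$. Let $\delta x$ be the extension by zero from the slice $k=0$, and let $\pi^*x$ be the extension that is constant in $k$.

\begin{definition}[Towers]\label{d:tower}
A \textbf{tower} $F$ is a sequence of $\ZZ^D$-modules $F_D$ with $\ZZ^D$-equivariant maps $\iota\colon F_D\to F_{D+1}$. Its homology is
\[
\HH_*(F)=\colim_DH_*(\ZZ^D;F_D).
\]
A \textbf{coefficient tower} $W$ is a tower of equivariant $\calP_D$-modules whose structure maps, denoted by $\pi^*$, are $\calP_D$-linear and have image fixed by $\tau$. We then regard $\calS(V)\otimes_\calP W$ as a tower with $\iota=\delta\otimes\pi^*$.
\end{definition}

The spaces $\calP$, $\Lambda$, $\overline\Lambda$ and $\calT(V)$ are coefficient towers, and so are their tensor products over $\calP$. Since $\tau$ acts trivially on the homology of $\ZZ^{D+1}$, we have the following principle.
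\begin{quote}
$(*)$\quad If $\sigma\colon F_D\to F_{D+1}$ is $\ZZ^D$-equivariant, then $(1-\tau)\sigma$ induces the zero map $H_*(\ZZ^D;F_D)\to H_*(\ZZ^{D+1};F_{D+1})$.
\end{quote}

The next lemma is the key step. It allows arbitrary bounded scalars to cross a tensor sign.

\begin{lemma}\label{l:digits}
For any Fr\'echet space $V$ and coefficient tower $W$,
\[
\HH_*\big(\calS(V)\otimes_\calP\overline\Lambda\otimes_\calP W\big)=0.
\]
\end{lemma}

\begin{proof}
For $z\in\CC$, let $\langle z\rangle\in[0,1)+i[0,1)$ be its fractional part modulo $\ZZ[i]$. For $\lambda\in\Lambda_D$, define $\varphi(\lambda)\in\Lambda_{D+1}$ by
\[
\varphi(\lambda)(n,k)=\langle2^k\lambda(n)\rangle\quad(k\ge0),\qquad\varphi(\lambda)(n,k)=0\quad(k<0).
\]
A bounded function with values in $\ZZ[i]$ lies in $\calP_{D+1}$. Therefore, modulo $\calP_{D+1}$, the map $\varphi$ is additive and commutes with multiplication by $i$, so it is $\QQ(i)$-linear. It also commutes with multiplication by indicator functions. If $\lambda\in\calP_D$, the values of $\varphi(\lambda)$ are bounded and have bounded denominators, so $\varphi(\lambda)\in\calP_{D+1}$. Thus $\varphi$ induces a $\calP_D$-linear equivariant map $\overline\Lambda_D\to\overline\Lambda_{D+1}$. By the same remark on $\ZZ[i]$-valued functions, in $\overline\Lambda_{D+1}$ we have
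\begin{equation}\label{e:digits}
1_{k\ge1}\cdot2\,\tau\varphi(\lambda)=1_{k\ge1}\cdot\varphi(\lambda),\qquad
1_{k=0}\cdot\varphi(\lambda)=1_{k=0}\cdot\pi^*\lambda.
\end{equation}

For $x\in\calS_D(V)$, let $gx\in\calS_{D+1}(V)$ equal $2^{-k}x(n)$ for $k\ge0$, and $0$ otherwise. Then $\tau gx=2\cdot1_{k\ge1}\,gx$ and $1_{k=0}\,gx=\delta x$. Put $\sigma=g\otimes\varphi\otimes\pi^*$. Moving the scalar $2$ and the indicator functions across the first tensor sign, the first identity in \eqref{e:digits} gives
\[
\tau\sigma(x\otimes\lambda\otimes w)=1_{k\ge1}\,gx\otimes\varphi(\lambda)\otimes\pi^*w.
\]
The second identity then gives $(1-\tau)\sigma(x\otimes\lambda\otimes w)=\delta x\otimes\pi^*\lambda\otimes\pi^*w$. So $\iota=(1-\tau)\sigma$, and $(*)$ applies.
\end{proof}

\begin{lemma}\label{l:merge}
Let $V$ be a Fr\'echet space, $V'$ an admissible space, and $W$ a coefficient tower. Then the pointwise tensor product
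\[
\calS(V)\otimes_\calP\calT(V')\otimes_\calP W\longrightarrow\calS(V\hot V')\otimes_\calP W
\]
induces an isomorphism on $\HH_*$.
\end{lemma}

\begin{proof}
We first replace $\calP$ by $\Lambda$ in the first tensor product. Put $N=\calT(V')\otimes_\calP W$, a $\Lambda$-module through its first factor. Since all $\calP$-modules are flat, the normalized bar complex with terms
\[
\calS(V)\otimes_\calP\overline\Lambda{}^{\,\otimes_\calP r}\otimes_\calP N,\qquad r\ge0,
\]
computes $\operatorname{Tor}^\Lambda_*(\calS(V),N)$. By Lemma \ref{l:factor}(2), it is a resolution of the tower $F=\calS(V)\otimes_\Lambda N$. By Lemma \ref{l:digits}, $\HH_*$ vanishes on the terms with $r\ge1$. Hence $\calS(V)\otimes_\calP N\to F$ is an isomorphism on $\HH_*$.

It remains to treat the induced map $m\colon F\to F'=\calS(V\hot V')\otimes_\calP W$. By naturality and passage to retracts, we may assume that $V'=\calS_1(\CC)$, with standard basis $(e_k)_{k\in\ZZ}$. Then $V\hot V'=\calS_1(V)$. For $z\in\calS_D(V\hot V')$, write $z(n)=\sum_kz_k(n)\otimes e_k$, and define elements of $\calS_{D+1}(V\hot V')$ by
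\[
(\Theta z)(n,k)=z_k(n)\otimes e_k,\qquad(\sigma z)(n,k)=\sum_{l\le k}(\Theta z-\delta z)(n,l).
\]
The function $\sigma z$ decreases rapidly because $\Theta z-\delta z$ has sum zero in $l$. The maps $\Theta$ and $\sigma$ are $\Lambda_D$-linear and equivariant, and
\begin{equation}\label{e:expand}
\Theta-\delta=(1-\tau)\sigma.
\end{equation}
We use the same notation when $V=\CC$.

Let $\mathbf e\in\calT_{D+1}(V')$ be the function $(n,k)\mapsto e_k$. For $z$ as above, let $\tilde z\in\calS_{D+1}(V)$ be the function $(n,k)\mapsto z_k(n)$. Define an equivariant map
\[
\psi\colon F'_D\to F_{D+1},\qquad\psi(z\otimes w)=\tilde z\otimes\mathbf e\otimes\pi^*w.
\]
Then $m\psi=\Theta\otimes\pi^*$. By \eqref{e:expand} and $(*)$, this induces the same map on homology as $\iota$.

For the other composite, use Lemma \ref{l:factor}(3) to identify
\[
\calS(V)\otimes_\Lambda\calT(V')=\calT(V)\otimes_\Lambda\calS(\CC)\otimes_\Lambda\calT(V')=\calT(V)\otimes_\Lambda\calS(V').
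\]
In the last description, $\iota=\pi^*\otimes\delta\otimes\pi^*$. Moreover $\psi m=\pi^*\otimes\Theta\otimes\pi^*$: for $v\in\calS_D(V')$, the scalar function $(n,k)\mapsto v_k(n)$ lies in $\calS_{D+1}(\CC)$ and may be moved onto $\mathbf e$. By \eqref{e:expand} and $(*)$, the map $\psi m$ also induces the same map as $\iota$. Hence $m$ is an isomorphism in the colimit.
\end{proof}

\begin{proposition}\label{p:tensor}
Let $V_0,\dots,V_j$ be admissible, and let
\[
T=\calS(V_0)\otimes_\calP\calT(V_1)\otimes_\calP\cdots\otimes_\calP\calT(V_j).
\]
Then $\HH_r(T)=0$ for $r>0$, and the map
\[
\varepsilon(y_0\otimes\cdots\otimes y_j)=\sum_ny_0(n)\otimes\cdots\otimes y_j(n)
\]
induces an isomorphism $\HH_0(T)\cong V_0\hot\cdots\hot V_j$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{l:merge} $j$ times reduces the claim to the case $j=0$. For every Fr\'echet space $V$, the sequence
\[
0\to\calS_{D+1}(V)\xrightarrow{\,1-\tau\,}\calS_{D+1}(V)\xrightarrow{\,\sum_k\,}\calS_D(V)\to0
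\]
is exact. By induction on $D$, the homology $H_*(\ZZ^D;\calS_D(V))$ is therefore $V$, in degree $0$, by summation.
\end{proof}

\subsection{Automatic Continuity}\label{ss:cont}

Let $A$ be a unital Fr\'echet algebra, and regard $\calK(A)^+$ as an algebra of matrices over $A$. The generalized trace
\[
\Tr(x^0\otimes\cdots\otimes x^j)=\sum_{n_0,\dots,n_j}x^0_{n_jn_0}\otimes x^1_{n_0n_1}\otimes\cdots\otimes x^j_{n_{j-1}n_j}
\]
converges when one of the factors lies in $\calK(A)$. It is a map of cyclic modules from $C(\calK(A)^+:\calK(A))$ to $C^c(A)$.

\begin{theorem}\label{t:cont}
Let $A$ be a unital admissible Fr\'echet algebra. For each cyclic theory $E$, the generalized trace is an isomorphism
\[
\Tr\colon E_*(\calK(A))\xrightarrow{\ \cong\ }E^c_*(A)
\]
from the algebraic theory over $\QQ$ to the continuous theory over $\CC$.
\end{theorem}

\begin{proof}
It suffices to treat $E=HH$. Put $R=\calK(A)$. Lemma \ref{l:factor}(1), applied to the rows of finitely many matrices, shows that $R$ satisfies the hypothesis of (F4), with $d$ a scalar diagonal matrix. So $HH_*(R)=H_*(R^+;R)$. The map $\Tr\colon H^c_*(R^+;R)\to HH^c_*(A)$ is an isomorphism by continuous Morita invariance; the usual homotopy \cite[Theorem 1.2.4]{Lod} converges for rapidly decreasing matrices. We must therefore show that the canonical map
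\[
\gamma\colon H_*(R^+;R)\longrightarrow H^c_*(R^+;R)
\]
is bijective.

We begin by enlarging the algebra. For $g\in\ZZ^D$, let $u_g$ be the translation matrix. Let $R_D$ be the unital algebra of matrices over $R^+$ spanned by $\calK_D(R)$ and the products $\diag(y)u_g$, with $y\in\calT_D(R^+)$. It contains $\calP_D$ as a subring and $\calK_D(R)$ as an ideal. Choose a bijection $\ZZ^D\times\ZZ\to\ZZ$ that has polynomial growth in both directions. It identifies $\calK_D(R)$ with $R$, and it identifies the corner embedding $R\to\calK_D(R)$ with $x\mapsto vxv^*$, for a multiplier $v$ of $R$ with $v^*v=1$. By (F4) and (F5), the corner embedding thus induces an isomorphism
\[
c\colon H_*(R^+;R)\xrightarrow{\ \cong\ }H_*\big(C^{\calP_D}(R_D;\calK_D(R))\big).
\]
The formula for $\Tr$, with indices in $\ZZ^D$, defines a chain map from $C^{\calP_D}(R_D;\calK_D(R))$ to $C^c(R^+;R)$, and $\Tr\circ\,c=\gamma$ on homology.

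Next we construct a complex through which $c$ factors. Let
\[
T_{D,j}=\calS_D(R)\otimes_{\calP_D}\calT_D(R^+)^{\otimes_{\calP_D}j}.
\]
With the Hochschild faces and degeneracies for pointwise multiplication, $T_{D,\bullet}$ is a simplicial $\ZZ^D$-module. Let $M_D$ be the diagonal of the bisimplicial module of coinvariants
\[
(r,j)\longmapsto\big(\QQ[(\ZZ^D)^{r+1}]\otimes_\QQ T_{D,j}\big)_{\ZZ^D}.
\]
For fixed $j$, the homology in the direction of $r$ is $H_*(\ZZ^D;T_{D,j})$. The maps $\iota$ and $\varepsilon$ are simplicial. By Proposition \ref{p:tensor} and the Eilenberg-Zilber theorem,
\begin{equation}\label{e:colim}
\varepsilon\colon\colim_DH_*(M_D)\xrightarrow{\ \cong\ }H^c_*(R^+;R).
\end{equation}

Define $\mu\colon M_D\to C^{\calP_D}(R_D;\calK_D(R))$ by
\[
\mu\big((n_0,\dots,n_j)\otimes y_0\otimes\cdots\otimes y_j\big)=Y_0\otimes\cdots\otimes Y_j,\qquad
Y_i=u_{n_{i-1}}^{-1}\diag(y_i)\,u_{n_i},
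\]
where $n_{-1}=n_j$. The right side is unchanged by simultaneous translation of the $n_i$ and the $y_i$. It is balanced over $\calP_D$, because the translations normalize $\calP_D$. Forming the product $Y_iY_{i+1}$ (with $Y_{j+1}=Y_0$) deletes $n_i$ and multiplies $y_i$ by $y_{i+1}$, so $\mu$ is simplicial. The definitions give $\Tr\circ\,\mu=\varepsilon$.

Let $\nu_D\colon C(R^+;R)\to M_0\to M_D$ be the natural map, so that $\varepsilon\nu_D=\gamma$. If $e_0\in\calP_D$ is the indicator function of the origin, then
\[
\mu\nu_D(x_0\otimes\cdots\otimes x_j)=x_0e_0\otimes x_1\otimes\cdots\otimes x_j=x_0e_0\otimes x_1e_0\otimes\cdots\otimes x_je_0.
\]
Hence $\mu\nu_D=c$ on homology.

We can now conclude. If $\gamma(x)=0$, then $\nu_D(x)=0$ for large $D$, by \eqref{e:colim}. Then $c(x)=0$, and so $x=0$. Conversely, by \eqref{e:colim} every class in $H^c_*(R^+;R)$ has the form $\varepsilon(z)$, with $z\in H_*(M_D)$ for some $D$. Write $\mu(z)=c(x)$. Then $\varepsilon(z)=\Tr c(x)=\gamma(x)$.
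\end{proof}

Together with Connes' computation of the continuous theories \cite{Con}, the theorem recovers the differential forms of every height from the underlying ring of a smooth Dixmier-Douady algebra.

\begin{corollary}\label{c:forms}
For a closed manifold $M$, the algebraic cyclic theories of $C^\infty(M,\calK)$ over $\QQ$ satisfy
\[
HH_n\cong\Omega^n(M;\CC),\qquad HN_n\cong\prod_sH^{2s-n}\big(\Omega^{\ge s}(M;\CC)\big).
\]
In particular, $HH_0(\calK)=\CC$, and $HH_n(\calK)=0$ for $n>0$.
\end{corollary}

We will need the theorem with coefficients on $X$.

\begin{corollary}\label{c:variety}
For $A$ and $E$ as in Theorem \ref{t:cont}, the map $\Tr\colon E_*(X\otimes\calK(A))\to E^c_*(X,A)$ is an isomorphism.
\end{corollary}

\begin{proof}
For unital algebras $P$ and $R$, we have degreewise
\begin{equation}\label{e:base}
C(P\otimes R)=C(P)\otimes_{C(\CC)}C(R),
\end{equation}
and $C_j(P)$ is a free $C_j(\CC)$-module. The functor $C(P)\otimes_{C(\CC)}-$ therefore preserves quasi-isomorphisms of simplicial $C(\CC)$-modules \cite[II.6]{Qu}. Apply it to the quasi-isomorphism of Theorem \ref{t:cont}, with $P=\calO(U)$, and take the homotopy limit over the affine cover.
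\end{proof}

\section{The Regulator}\label{s:reg}

We now prove the main theorem. The argument has two steps. We first realize an arbitrary topological class with coefficients in $\calL^q$, for large $q$. We then lower the exponent by means of the cartesian square in \eqref{e:squares}. The obstruction to doing so lies in algebraic cyclic homology, and Theorem \ref{t:cont} is what identifies it with the Hodge condition.

For each cyclic theory $E$ and each $p>0$, Corollary \ref{c:variety} and the inclusion $\calK\subset\calL^p$ give a map
\[
\kappa\colon E^c_*(X)\xrightarrow{\ \Tr^{-1}\ }E_*(X\otimes\calK)\longrightarrow E_*(X;\calL^p).
\]
These maps are compatible with \eqref{e:sbi} and with increasing the exponent. For $p\le1$ we have $\tr\circ\,\kappa=\id$. For $E=HP$ this identity holds for every exponent.

The following vanishing is essentially due to Wodzicki \cite{Wod2}. We include a proof of the form that we need.

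\begin{lemma}\label{l:large}
Every element of $HC_*(X;\calL^q)$ maps to zero in $HC_*(X;\calL^{q'})$ for some $q'\ge q$.
\end{lemma}

\begin{proof}
Let $\calL=\bigcup_q\calL^q$. Since $HC(X\otimes-)$ commutes with directed colimits, it suffices to show that $HH_*(X\otimes\calB/\calL)=0$. By \eqref{e:base} and (F6), this follows once $C(\calB:\calL)$ is acyclic.

Given $x_1,\dots,x_r\in\calL$, choose an injective positive operator $x_0\in\calL$ and put $d=(\sum_{i=0}^rx_ix_i^*)^{1/4}\in\calL$. Then $d$ is injective and $x_i\in d^2\calB\subset d\calL$. By (F4), it remains to show that $H_*(\calB;\calL)=0$.

The tensor product of operators gives a pairing
\[
H_*(\calB;\calL)\otimes_\QQ H_0(\calB;\calL^2)\longrightarrow H_*(\calB;\calL).
\]
By (F5), the class of a rank one projection $e$ acts as the identity. Let $t\in\calL^2$ be a diagonal operator having the eigenvalue $2^{-k}$ with multiplicity $2^k$, for each $k\ge0$. It is unitarily equivalent to $1_\CC\oplus\frac12t\oplus\frac12t$. Hence $[t]=[e]+[t]$ in $H_0(\calB;\calL^2)$, and $[e]=0$.
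\end{proof}

\begin{proposition}\label{p:index}
Let $\xi\in K^{-n}(X)$. For some $q\ge1$, there is a class $a\in K_n(X;\calL^q)$ with
\[
\ind(a)=\xi\qquad\text{and}\qquad\ch(a)=\kappa(\ch\xi)\ \text{ in }HP_n(X;\calL^q).
\]
Moreover, $\ch\xi$ is the classical Chern character of $\xi$, up to sign.
\end{proposition}

\begin{proof}
We begin by moving $\xi$ onto a second copy of $X$, on which smooth functions are allowed. Let $\epsilon\in\{0,1\}$ have the parity of $n$, and lift $\xi$ to $\xi_0\in K_\epsilon(C^\infty(X))$, using smooth vector bundles or a smooth invertible matrix. Let $\theta\in K_0(X\otimes C^\infty(X))$ be the image of the class of the diagonal $[\calO_\Delta]\in K_0(X\times X)$, under \eqref{e:smooth} applied to the second factor.

To adjust the degree, we use two classes on the circle. Let $t_+\in K_1(C^\infty(S^1))$ be the class of the coordinate function. A cover of $S^1$ by two overlapping closed arcs gives a Milnor square of rings of smooth functions. Let $t_-\in K_{-1}(C^\infty(S^1))$ be the Mayer-Vietoris boundary of the indicator function of one component of the overlap. The comparison with topological $K$-theory and the map $\ch^c$ both commute with this boundary. So each of $t_\pm$ maps to a generator of $K^1(S^1)$, and $\ch^c(t_\pm)$ is the classical Chern character of that generator. Since $n+1-\epsilon$ is odd, there is an external product $t\in K_{n+1-\epsilon}(C^\infty((S^1)^r))$ of an odd number $r$ of these classes. Put
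\[
Y=X\times(S^1)^r,\qquad A=C^\infty(Y),\qquad\alpha=\theta\cdot\xi_0\cdot t\in K_{n+1}(X\otimes A).
\]
Let $\alpha^\topo\in K^*(X\times Y)$ be the underlying topological class. By multiplicativity, $\ch^c(\alpha)$ is the classical Chern character of $\alpha^\topo$.

Next we integrate over $Y$, which is a closed spin$^c$ manifold of odd dimension. Let $\Pi$ be the nonnegative spectral projection of its Dirac operator, and let $q>\dim Y$. The commutator $[\Pi,f]$ lies in $\calL^q$, and depends continuously on $f\in A$. Hence $f\mapsto\Pi f\Pi$ defines a homomorphism $\rho\colon A\to\calB/\calL^q$. Set
\[
a=\partial\rho_*(\alpha)\in K_n(X;\calL^q).
\]
The Toeplitz extension $\rho$ represents the fundamental class of $Y$ in $K$-homology \cite{BD}. So $\ind(a)$ is, up to sign, the pushforward of $\alpha^\topo$ along $X\times Y\to X$. The class $t$ pushes forward to $\pm1$, and $[\calO_\Delta]$ is the pushforward of $1$ along the diagonal. Therefore $\ind(a)=\pm\xi$. Replacing $\alpha$ by $-\alpha$ if necessary, we have $\ind(a)=\xi$.

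It remains to compute $\ch(a)$. By the K\"unneth theorem in rational topological $K$-theory, we may write
\[
\alpha^\topo=\sum_lx_l\times c_l^\topo,
\]
where $x_l\in K^*(X)\otimes_\ZZ\QQ$ and each $c_l$ lies in $K_0(A)$ or $K_1(A)$. By (F6), we have $\partial\rho_*(c_l)=m_l[e]$ for some integer $m_l$ if $c_l\in K_1(A)$, and $\partial\rho_*(c_l)=0$ if $c_l\in K_0(A)$. Put $m_l=0$ in the second case. Then, rationally,
\begin{equation}\label{e:xi}
\xi=\pm\sum_lm_lx_l.
\end{equation}
Let $\omega_l\in HP^c_*(X)$ be the classical Chern character of $x_l$, placed in the degree for which
\[
\ch^c(\alpha)=\sum_l\omega_l\times\ch^c(c_l)\qquad\text{in }HP^c_{n+1}(X,A).
\]

This identity holds in the continuous theory, and we now transfer it to the algebraic theory. Put $\tilde\omega_l=\Tr^{-1}(\omega_l)\in HP_*(X\otimes\calK)$, and consider two classes in $HP_{n+1}(X\otimes\calK(A))$. The first is the image of $\ch(\alpha)$ under the corner embedding. The second is the image of $\sum_l\tilde\omega_l\times\ch(c_l)$ under $\calK\otimes A\to\calK(A)$. Both have generalized trace $\ch^c(\alpha)$. By Corollary \ref{c:variety}, they are equal.

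Applying $f\mapsto\Pi f\Pi$ to matrix entries gives a homomorphism $\tilde\rho\colon\calK(A)\to\calB/\calL^q$, since a rapidly decreasing matrix with entries in $\calL^q$ defines an operator in $\calL^q$. On the corner, $\tilde\rho$ is $\rho$. On $\calK\otimes A$, it is $\id\otimes\rho$ followed by the tensor product of operators $\beta\colon\calK\otimes\calB\to\calB$, which carries $\calK\otimes\calL^q$ into $\calL^q$. Apply $\partial\tilde\rho_*$ to our two equal classes. By (F3),
\[
\ch(a)=\pm\sum_l\beta_*\big(\tilde\omega_l\times\ch(\partial\rho_*c_l)\big)=\pm\sum_lm_l\,\beta_*\big(\tilde\omega_l\times\ch[e]\big)=\kappa(\omega),
\]
where $\omega=\pm\sum_lm_l\omega_l$. Applying $\tr$ and using \eqref{e:squares}, we find $\omega=\ch(\ind a)=\ch\xi$. Comparison with \eqref{e:xi} proves the last assertion.
\end{proof}

\begin{theorem}\label{t:main}
Let $X$ be a smooth complex projective variety, and let $0<p\le1$. For every $n\in\ZZ$, the regulator
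\[
\reg\colon K_n(X;\calL^p)\longrightarrow DK_n(X)
\]
is surjective.
\end{theorem}

\begin{proof}
Let $x\in DK_n(X)$, with components $\xi\in K^{-n}(X)$ and $y\in HN^c_n(X)$. The image of $y$ in $HP^c_n(X)$ is $\ch\xi$. Choose $q$ and $a\in K_n(X;\calL^q)$ as in Proposition \ref{p:index}.

The classes $\ch(a)$ and $\kappa(y)$ in $HN_n(X;\calL^q)$ have the same image $\kappa(\ch\xi)$ in $HP_n(X;\calL^q)$. By \eqref{e:sbi}, their difference comes from $HC_{n-1}(X;\calL^q)$. By Lemma \ref{l:large}, they become equal after increasing $q$. The left square of \eqref{e:squares} is cartesian, so there is a class $\tilde a\in K_n(X;\calL^p)$ that maps to $a$ and to $\kappa(y)\in HN_n(X;\calL^p)$. The components of $\reg(\tilde a)$ are $\ind(a)=\xi$ and $\tr\kappa(y)=y$.

It follows that $x-\reg(\tilde a)$ is the Mayer-Vietoris boundary of some $\omega\in HP^c_{n+1}(X)$. By Lemma \ref{l:large}, after increasing $q$ again, the class $\kappa(\omega)\in HP_{n+1}(X;\calL^q)$ maps to zero in $HC_{n-1}(X;\calL^q)$. It therefore lifts to a class $\omega'\in HN_{n+1}(X;\calL^q)$, and $\tr\omega'=\omega$. Let $b\in K_n(X;\calL^p)$ be the Mayer-Vietoris boundary of $\omega'$ for the left square of \eqref{e:squares}. By Remark \ref{r:squares}, $\reg(b)$ is the boundary of $\omega$. Thus $x=\reg(\tilde a+b)$.
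\end{proof}

We now read off the consequences, using \eqref{e:derham} and \eqref{e:ses}. A rational class in $H^{2s}(X;\CC)$ lies in $F^s$ exactly when it has type $(s,s)$. The case $n=0$ therefore gives the Hodge conjecture with trace class coefficients.

\begin{corollary}\label{c:hodge}
Let $0<p\le1$. A class $\xi\in K^0(X)$ is the index of an element of $K_0(X;\calL^p)$ if and only if $\ch_s(\xi)\in H^{s,s}(X)$ for every $s$. In particular, every rational Hodge class on $X$ is a rational multiple of the Chern character of such an index.
\end{corollary}

\begin{proof}
The index factors through $\reg$, so the first statement follows from Theorem \ref{t:main} and \eqref{e:ses}. The second follows because the Chern character $K^0(X)\otimes_\ZZ\QQ\to H^{\mathrm{even}}(X;\QQ)$ is an isomorphism.
\end{proof}

For $n=0$, the left term of \eqref{e:ses} is the complex torus
\[
J(X)=H^{\mathrm{odd}}(X;\CC)\Big/\Big(\bigoplus_sF^sH^{2s-1}(X;\CC)+\ch K^{-1}(X)\Big),
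\]
which is isogenous to the product of the intermediate Jacobians of $X$. Hence,

\begin{corollary}\label{c:jacobi}
For $0<p\le1$, the regulator maps the classes of index zero in $K_0(X;\calL^p)$ onto $J(X)$.
\end{corollary}

Taking $n=2s-k$, we obtain a statement about the cocycles of Section \ref{s:dc} in all degrees and heights.

\begin{corollary}\label{c:heights}
A class $c\in H^k(X;\ZZ)$ is the characteristic class of a holomorphic differential cocycle of height $s$ if and only if a nonzero multiple of its image in $H^k(X;\QQ)$ equals $\ch(\ind a)$ for some $a\in K_{2s-k}(X;\calL^1)$.
\end{corollary}

\begin{proof}
Some nonzero multiple of the rational image of $c$ is the Chern character of a class $\xi\in K^{k-2s}(X)$. By Theorem \ref{t:main} and \eqref{e:ses}, such a $\xi$ is an index exactly when $\ch\xi\in F^sH^k(X;\CC)$.
\end{proof}

\begin{remark}\label{r:sharp}
The size of the ideal matters in both directions. By Proposition \ref{p:index}, every topological class is an index with coefficients in $\calL^q$ for large $q$, so the Hodge condition is not seen there. At the other extreme, excision \cite{SW} and Morita invariance give $K_0(X;\calF)=K_0(X)$. The analogue of Corollary \ref{c:hodge} for $\calF$ is false, by Koll\'ar's examples \cite{Kol}. By that corollary, the Hodge conjecture for $X$ is equivalent to the assertion that the inclusion $\calF\subset\calL^1$ does not change the rational image of the index in degree $0$. Our method does not address this. The infinite geometric series in Lemma \ref{l:digits} cannot be truncated, and Theorem \ref{t:cont} fails for $\calF$, since $HH_1(\calF)=\Omega^1_{\CC/\QQ}\ne0$.
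\end{remark}

\end{document}
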